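\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dgm}{\mathsf{Dgm}}
\newcommand{\data}{\mathit{data}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\begin{center}
{\large\bf Contractibility, asphericity and universality of persistence map preimages}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
How much topology can be hidden in the set of all data that share a persistence diagram? For data on a path, Cyranka, Mischaikow and Weibel proved that each component of this set is contractible. We determine all graphs for which their theorem holds: they are the disjoint unions of caterpillars in which any two branch vertices are an even distance apart. On an arbitrary graph, we prove that every component is aspherical and that its fundamental group embeds in a right-angled Artin group. In dimension two no restriction survives: every finite connected complex is homotopy equivalent to a component of a preimage on a triangulated disk.

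\section{Introduction}

Persistent homology replaces a function by a short list of births and deaths. To draw conclusions about the function from this list, one has to understand the space of all functions that produce it. Cyranka, Mischaikow and Weibel \cite{CMW}, motivated by fixed point theorems for dynamics observed through persistence diagrams, proved that on a subdivided interval the components of this space are contractible. They asked what the homology of the components is on a general simplicial complex.

The answers so far concern particular families. Mischaikow and Weibel \cite{MW} found circles for typical diagrams on a polygon, and bouquets of circles for two-point diagrams on star-like trees. For continuous functions on a geometric tree and generic diagrams, Beers and Leygonie \cite{BL} identified the components with constrained configuration spaces, and computed their homotopy types for diagrams with at most two points. On a general complex the preimage is a polyhedral complex, by Leygonie and Tillmann \cite{LT}. Leygonie and Henselman-Petrusek \cite{LH} gave an algorithm to compute it, and conjectured that on a graph it has no homology above degree one. Pineda Montoya, Gallego Gonz\'alez, Porras Barrera and R\'ua Mu\~noz \cite{PGPR} have recently disproved this by realizing tori of every dimension. Our goal is to treat all graphs and all diagrams at once, and to see what remains true in higher dimensions.

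We begin with notation. Throughout, $K$ is a finite simplicial complex with vertex set $V$, and homology has coefficients in a fixed field unless otherwise indicated. A \emph{graph} is a complex of dimension at most one. For $A\subseteq V$ we write $K[A]$ for the full subcomplex on $A$.

\begin{definition}
For $z\in\R^V$ and $r\in\R$, set $K(z,r)=K[\{v: z_v\le r\}]$. Let $\dgm(z)$ be the persistence diagram of this filtration, taken in all degrees, and let $\data_P=\dgm^{-1}(P)$. We say that $K$ has the \emph{contractibility property} if every component of every $\data_P$ is contractible.
\end{definition}

\begin{definition}
A \emph{caterpillar} is a tree whose vertices of degree at least two lie on a single path. It is \emph{even} if any two vertices of degree at least three are an even distance apart.
\end{definition}

A path is an even caterpillar, so our main theorem contains the contractibility theorem of \cite{CMW}.

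\begin{theorem}\label{thm:main}
Let $G$ be a finite graph.
\begin{enumerate}
\item[(a)] For every $P$, the space $\data_P$ has finitely many components. Each deformation retracts onto a finite nonpositively curved cube complex, and is a $K(\pi,1)$ for a subgroup $\pi$ of a right-angled Artin group. A component is contractible if and only if its first rational homology group vanishes.
\item[(b)] $G$ has the contractibility property if and only if every component of $G$ is an even caterpillar.
\end{enumerate}
\end{theorem}

Thus it is the higher homotopy groups, rather than the higher homology groups, that vanish on a graph. Every right-angled Artin group occurs, and so does arbitrary torsion in homology (Example~\ref{ex:raag}).

Two further theorems deal with higher dimensions. An \emph{interval graph} is the intersection graph of finitely many closed intervals in $\R$. It is a \emph{unit} interval graph if the intervals can be chosen of equal length.

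\begin{theorem}\label{thm:interval}
The clique complex of a unit interval graph has the contractibility property. Conversely, every complex with the contractibility property is the clique complex of an interval graph.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $X$ be a finite connected simplicial complex. Then $X$ is homotopy equivalent to a component of $\data_P$, where one may take either
\begin{enumerate}
\item[(a)] $K$ a triangulated disk, and $P$ the degree-zero diagram consisting of $(1,\infty)$ and copies of $(1,2)$; or
\item[(b)] $K$ a collapsible $2$-complex, and $P$ a degree-zero diagram whose finite coordinates are pairwise distinct.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:model} we build a combinatorial model of $\data_P$ and prove Theorem~\ref{thm:main}(a). Section~\ref{sec:contract} proves Theorems~\ref{thm:main}(b) and~\ref{thm:interval}, and Section~\ref{sec:universal} proves Theorem~\ref{thm:universal}. In Section~\ref{sec:filters} we carry the method over to the more general filtrations of \cite{LT}.

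To see how delicate contractibility is, take a path of length $d\ge1$ and attach two leaves at each end. Suppose first that $d=1$. Give the value $1$ to one leaf at each end, and the value $2$ to the other four vertices. Either minimum can travel through the neighboring branch vertex to the other leaf without changing the diagram. They cannot do so simultaneously, because they would merge, and the commutator of the two motions is an essential loop. For $d=2$ every component of every preimage is contractible. For $d=3$ a third minimum, placed between the two, transmits the obstruction again.

\section{A model for a fixed persistence diagram}\label{sec:model}

Fix $P$ with $\data_P\neq\emptyset$. After an increasing homeomorphism of $\R$, we may assume that all finite coordinates of $P$ lie in $\{1,\dots,k\}$; they need not exhaust this set. Every $z\in\data_P$ satisfies $z\ge1$, since $\min z$ is a birth time. The linear homotopy from $z$ to $\min(z,k)$ affects only the sublevel complexes with $r\ge k$, all of which include into $K$ by homology isomorphisms. Hence $\data_P$ deformation retracts onto
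\[
\Sigma_P=\data_P\cap[1,k]^V .
\]

\subsection{States}

We record an integer point $x\in[1,k]^V$ by the sequence
\[
A=(A_1\subseteq\dots\subseteq A_k=V),\qquad A_i=\{v:x_v\le i\},
\]
and we put $A_0=\emptyset$.

\begin{definition}
A \emph{state} is an integer point of $\Sigma_P$. We write $A\preceq B$ if, for every $i<k$, we have $A_i\subseteq B_i\subseteq A_{i+1}$ and $K[A_i]\to K[B_i]$ is a homology isomorphism.
\end{definition}

If $A\preceq B$ and one of the two is a state, then so is the other. The relation $\preceq$ need not be transitive.

The next lemma is a simplicial form of the polyhedral decomposition in \cite{LT}. For $k=2$, compare \cite[Lemma 3.1]{PGPR}.

\begin{lemma}\label{lem:simplicial}
$\Sigma_P$ is a finite simplicial complex. Its simplices are the sequences $A^0,\dots,A^m$ of distinct states with $A^p\preceq A^q$ for all $p<q$.
\end{lemma}

\begin{proof}
Give $[1,k]^V$ the Freudenthal triangulation, whose simplices are spanned by integer points $x^0\ge\dots\ge x^m$ with $x^0-x^m\in\{0,1\}^V$. For $z\in[1,k]^V$ and $0\le\theta<1$, put $x(\theta)=\lceil z-\theta\rceil$. Since $z=\int_0^1x(\theta)\,d\theta$, the points $x(\theta)$ are the vertices of the open simplex containing $z$. The $i$th term of the sequence recording $x(\theta)$ is $\{v:z_v\le i+\theta\}$.

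Now $\dgm(z)=P$ if and only if $\dgm(x(0))=P$ and all the inclusions $K(z,i)\to K(z,i+\theta)$ are homology isomorphisms. This is the stated condition on the vertices.
\end{proof}

The simplest paths in $\Sigma_P$ come from token sliding, in the sense of \cite{HD}. Take $k=2$, and let $A_1=I$ be a set of pairwise nonadjacent vertices, called \emph{tokens}. Suppose that $w\notin I$ has exactly one neighbor $v$ in $I$. Then $I$, $I\cup\{w\}$, $(I\cup\{w\})\setminus\{v\}$ is an edge path in $\Sigma_P$. We say that the token \emph{slides} from $v$ to $w$.

An \emph{asteroidal triple} consists of three pairwise nonadjacent vertices, any two of which are joined by an edge path avoiding the neighbors of the third.

\begin{lemma}\label{lem:triple}
If $K$ has an asteroidal triple, then some $\Sigma_P$ contains an essential loop.
\end{lemma}

\begin{proof}
For $A\preceq B$, inclusion identifies $\pi_0K[A_1]$ with $\pi_0K[B_1]$. These bijections are compatible on simplices, so they define a covering space of $\Sigma_P$. Let $a,b,c$ be the triple, and put tokens on $a$ and $b$. Slide from $a$ to $c$, then from $b$ to $a$, then from $c$ to $b$. This loop exchanges the tokens, so it has nontrivial monodromy.
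\end{proof}

\subsection{The cubes}

For the rest of this section, $K=G$ is a graph. Let $X_P$ be the union of those cubes of the unit grid in $[1,k]^V$ that lie in $\Sigma_P$.

Let $A\preceq B$ be states. Since $H_*(G[B_i],G[A_i])=0$, the quotient $G[B_i]/G[A_i]$ is a tree, rooted at the image of $G[A_i]$. Thus each vertex of $D_i=B_i\setminus A_i$ has a \emph{parent} in $B_i$, and every edge of $G[B_i]$ outside $G[A_i]$ joins a vertex of $D_i$ to its parent. The sets $D_i$ are disjoint; let $D$ be their union. Call $S\subseteq D$ \emph{closed} if the parent of each $v\in S\cap D_i$ lies in $A_i\cup(S\cap D_i)$. The states $C$ with $A\preceq C\preceq B$ correspond exactly to the closed subsets of $D$, and on them $\preceq$ is inclusion.

Call the pair $(A,B)$ \emph{flat} if, for every $i$, all parents of vertices of $D_i$ lie in $A_i$. This holds if and only if every subset of $D$ is closed, that is, if and only if the cube with opposite corners $A$ and $B$ lies in $\Sigma_P$. In particular, a simplex $A^0,\dots,A^m$ lies in $X_P$ if and only if $(A^0,A^m)$ is flat, and then all its edges are flat.

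\begin{proposition}\label{prop:retract}
$\Sigma_P$ deformation retracts onto $X_P$.
\end{proposition}

\begin{proof}
Delete the open stars of the nonflat edges one at a time, in order of decreasing $|D|$. What remains at the end is $X_P$.

When the turn of $(A,B)$ comes, the remaining simplices containing this edge are exactly those that begin at $A$ and end at $B$. Its link is therefore the order complex of the closed subsets of $D$ other than $\emptyset$ and $D$. Let $R$ consist, for all $i$, of the vertices of $D_i$ whose parent lies in $A_i$. Then $R$ is closed, $R\neq D$, and $R$ meets every nonempty closed set. The inclusions $S\supseteq S\cap R\subseteq R$ show that the link is contractible. A complex deformation retracts onto the complement of the open star of a simplex with contractible link.
\end{proof}

This way of discarding intervals goes back to Stein's work on Thompson groups \cite{Stein}.

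\begin{definition}
A \emph{label} is a pair $(v,i)$ with $v\in V$ and $1\le i<k$. It is \emph{available} at a state $A$ if $v\in A_{i+1}\setminus A_{i-1}$ and $v$ has exactly one neighbor in $A_i$. The corresponding \emph{move} inserts $v$ into $A_i$ or removes it from $A_i$. Two distinct labels $(v,i)$ and $(w,j)$ \emph{conflict} if $v=w$, or if $i=j$ and $v$ is adjacent to $w$.
\end{definition}

By the description of flat pairs, the edges of $X_P$ at $A$ are the moves available at $A$.

\begin{lemma}\label{lem:cube}
A set of moves available at $A$ spans a cube of $X_P$ if and only if no two of them conflict.
\end{lemma}

\begin{proof}
A move changes neither the availability of its own label nor that of a label with which it does not conflict. So pairwise nonconflicting moves can be performed in any combination. Performing all the removals, respectively all the insertions, gives the two ends of a flat pair.

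Conversely, the labels of a cube have distinct vertices. For a flat pair, no two vertices of the same $D_i$ are adjacent, since one would be the parent of the other.
\end{proof}

\subsection{Asphericity}

Let $\mathcal R$ be the right-angled Artin group generated by the labels, in which two labels commute if they do not conflict. An edge path in $X_P$ spells a word in $\mathcal R$: an insertion contributes its label, and a removal contributes the inverse. The argument that follows is modelled on those for state complexes \cite{AG} and graph braid groups \cite{CW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:cube}, the vertex links of $X_P$ are flag complexes. By Gromov's criterion, $X_P$ is nonpositively curved, so its components are aspherical \cite[Chapters II.4--5]{BH}.

The labels define a cubical map from $X_P$ to the Salvetti complex of $\mathcal R$. At most one edge at each state carries a given label. By Lemma~\ref{lem:cube}, the map therefore embeds each vertex link as a full subcomplex. Such a map is a local isometry and is injective on fundamental groups \cite{CW,HW}.

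Finally, $\mathcal R$ is residually torsion-free nilpotent \cite{DK}, so each nontrivial finitely generated subgroup maps onto $\mathbb Z$. Hence a component with vanishing first rational homology is simply connected, and so contractible.
\end{proof}

\begin{example}\label{ex:raag}
Let $\Lambda$ be a finite flag complex. For each vertex $s$ of $\Lambda$ take a $3$-cycle with vertices $a_s,b_s,m_s$, and join $m_s$ to $m_t$ whenever $s\neq t$ are not adjacent in $\Lambda$. Take $k=2$, and start with a token on every $a_s$.

The moves within one $3$-cycle form a hexagon $Y$. Let $Y_0\subset Y$ be the closed arc on which $m_s$ has the value $2$. The only interaction between different cycles is that adjacent vertices $m_s,m_t$ cannot both have values less than $2$. So this component of $X_P$ is the polyhedral product $(Y,Y_0)^\Lambda\simeq(S^1,*)^\Lambda$, the Salvetti complex of $\Lambda$. Hence every right-angled Artin group occurs.

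If the edges $a_sb_s$ are omitted, then $Y$ is contractible and $Y_0$ consists of two points. The component is now homotopy equivalent to $(D^1,S^0)^\Lambda$, whose integral homology has $\widetilde H_{*-1}(\Lambda;\mathbb Z)$ as a summand \cite{BBCG}. Hence arbitrary torsion occurs.
\end{example}

\section{Contractibility}\label{sec:contract}

\subsection{Even caterpillars}

Let $G$ be a graph, and suppose that some component of $X_P$ is not contractible. By Theorem~\ref{thm:main}(a) it is not simply connected. Choose a shortest essential closed edge path, and repeat it periodically in both directions.

\begin{definition}
An \emph{excursion} of $(v,i)$ is the part of this path between two consecutive moves labelled $(v,i)$. It is \emph{inner} if $v\in A_i$ during the excursion, and \emph{outer} otherwise.

An inner excursion is \emph{pinned} if all neighbors of $v$ but one stay outside $A_i$ throughout. An outer excursion is \emph{pinned} if some neighbor of $v$ stays in $A_i$ throughout.
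\end{definition}

A label that occurs has excursions of both kinds. At the first and last states of an excursion, $v$ has exactly one neighbor in $A_i$.

\begin{lemma}\label{lem:descent}
A pinned excursion of $(v,i)$ contains a strictly shorter excursion of one of the following forms:
\begin{enumerate}
\item[(1)] a pinned excursion of $(v,i\pm1)$, of the same kind;
\item[(2)] if it is inner, a pinned outer excursion of $(w,i)$ for a neighbor $w$ of $v$;
\item[(3)] if it is outer, an inner excursion of $(w,i)$ for a neighbor $w$ of $v$.
\end{enumerate}
In case (3), the new excursion is pinned provided that $w$ has at most one neighbor other than $v$ that ever lies in $A_i$.
\end{lemma}

\begin{proof}
The excursion contains a move that conflicts with $(v,i)$. Otherwise the squares given by Lemma~\ref{lem:cube} would let us bring the two bounding moves together and cancel them, shortening the loop.

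Suppose first that $v$ itself moves during the excursion. If the excursion is inner, the value at $v$ is at most $i$ throughout and equals $i$ at both ends. So $v$ enters $A_{i-1}$ and leaves it again. This inner excursion of $(v,i-1)$ is pinned because $A_{i-1}\subseteq A_i$. If the excursion is outer, then $v$ leaves $A_{i+1}$ and returns. This outer excursion is pinned because $A_i\subseteq A_{i+1}$.

Otherwise a move $(w,i)$ occurs, with $w$ adjacent to $v$. In the inner case, $w$ is the only neighbor of $v$ that lies in $A_i$ at some time during the excursion, so $w\in A_i$ at both ends. Thus $w$ leaves $A_i$ and returns while $v$ stays in $A_i$, which gives (2). In the outer case, another neighbor of $v$ stays in $A_i$, so $w\notin A_i$ at both ends. Thus $w$ enters $A_i$ and leaves again while $v$ stays outside $A_i$. This gives (3) and the last assertion.
\end{proof}

\begin{proposition}\label{prop:even}
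A disjoint union of even caterpillars has the contractibility property.
\end{proposition}

\begin{proof}
Suppose not, and choose a loop as above. Color the vertices black and white so that adjacent vertices have different colors and all vertices of degree at least three are black. This is possible because the caterpillars are even. In each component choose a longest path, the \emph{spine}. Every vertex off the spine is a white leaf attached to a black vertex.

We claim that there is no pinned inner excursion at a white vertex, and no pinned outer excursion at a black vertex. Indeed, white vertices have degree at most two, so by Lemma~\ref{lem:descent} any such excursion contains a shorter one of one of these two types.

Every inner excursion at a leaf is pinned, so the vertices off the spine never move. Suppose that such a vertex lies in $A_i$, and let $w$ be its neighbor. Then $(w,i)$ does not occur, since its outer excursions would be pinned. Consequently, whenever a label $(w,i)$ occurs, $w$ is on a spine, and only its neighbors on the spine can ever lie in $A_i$.

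The proviso in Lemma~\ref{lem:descent} now holds for every label that occurs: in case (3) the vertex $v$ is on the spine, so it is one of the at most two spine neighbors of $w$. Thus every pinned excursion contains a shorter one, and there are no pinned excursions at all.

Finally, take a spine on which some vertex moves. Let $v$ be the first such vertex along it, moving with label $(v,i)$. The preceding vertex $u$ of the spine, if there is one, never moves. If $u\in A_i$, the outer excursions of $(v,i)$ are pinned. If $u\notin A_i$, or if there is no $u$, the inner excursions are pinned. This is a contradiction.
\end{proof}

\subsection{Essential loops}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:even}, it remains to find an essential loop when $G$ is not a disjoint union of even caterpillars. Take $k=2$. Then $\mathcal R$ is generated by $V$, nonadjacent vertices commute, and a slide from $v$ to $w$ spells $wv^{-1}$. A loop that spells a nontrivial element of $\mathcal R$ is essential.

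If $G$ has a cycle $v_1,\dots,v_n$, slide one token around it. Killing all generators except $v_1$ and $v_2$ maps $\mathcal R$ onto a free group, and sends the word of this loop to $v_2v_1^{-1}v_2^{-1}v_1\neq1$.

So we may assume that $G$ is a forest. A tree that is not a caterpillar contains three paths of length two that are disjoint apart from a common initial vertex. Their ends form an asteroidal triple, and Lemma~\ref{lem:triple} applies.

In the remaining case there is a path $u_0,\dots,u_{2q+1}$, with $q\ge0$, whose ends have degree at least three. Choose neighbors $a,a'$ of $u_0$ and $b,b'$ of $u_{2q+1}$, all off the path. Put tokens on $a,u_2,u_4,\dots,u_{2q},b$, and consider the words
\[
\alpha=u_0a^{-1}a'u_0^{-1},\qquad
\sigma=u_1u_2^{-1}u_3u_4^{-1}\cdots u_{2q-1}u_{2q}^{-1},\qquad
\beta=u_{2q+1}b^{-1}b'u_{2q+1}^{-1}.
\]
The slides $\alpha$ carry the first token from $a$ to $a'$, and are possible when the middle tokens are at even positions. The slides $\sigma$ shift the middle tokens to odd positions. The slides $\beta$ are then possible, and carry the last token from $b$ to $b'$. Hence the commutator of $\alpha$ and $\sigma\beta\sigma^{-1}$ is spelled by a loop.

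Kill $a'$ and $b'$, conjugate by $u_0$, and put $g=u_0^{-1}\sigma u_{2q+1}$. The commutator becomes
\[
a^{-1}\,g\,b^{-1}\,g^{-1}\,a\,g\,b\,g^{-1}.
\]
Consecutive letters of this word are adjacent vertices of $G$, so they neither commute nor cancel. In a right-angled Artin group, a word representing the identity can be reduced to the empty word by commutations and cancellations alone \cite{Charney}. So this element is nontrivial.
\end{proof}

\begin{remark}
On a tree, the failure of contractibility is not caused by coincidences in the diagram. Let $I_1,\dots,I_m$ be the components of $A_1$ along the loop just constructed, numbered along the path in the last case. In the asteroidal case, traverse the loop twice so that the numbering closes up; it stays essential because $\mathcal R$ is torsion-free. Let $H_j$ be the smallest subtree containing $I_1,\dots,I_j$. The sequence
\[
I_1\subset I_1\cup I_2\subset\dots\subset I_1\cup\dots\cup I_m\subset H_2\cup I_3\cup\dots\cup I_m\subset\dots\subset H_{m-1}\cup I_m\subset V
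\]
is a state for a diagram $P'$ whose finite coordinates are $1,\dots,2m-1$, each occurring once. Follow the old loop by changing one term at a time, from the top down for an insertion and from the bottom up for a removal. This gives a loop in $\Sigma_{P'}$. Truncating all values to $[m,m+1]$ maps it to the old loop, up to translation, so it is essential.
\end{remark}

\subsection{Complexes of higher dimension}

The next two propositions prove Theorem~\ref{thm:interval}.

\begin{proposition}
The clique complex $K$ of a unit interval graph has the contractibility property.
\end{proposition}

\begin{proof}
Number the vertices $1,\dots,N$ from left to right. If $u<v<w$ and $u$ is adjacent to $w$, then $v$ is adjacent to both. It follows that every connected full subcomplex is contractible: if it is not a point, the link of its first vertex is a simplex. It also follows that the components of $K[A]$ span disjoint integer intervals $[l_p,r_p]$, with no edges between different intervals, and that consecutive integers in each interval are adjacent. Let $\hat A$ be the union of these intervals. Then $K[A]\to K[A']$ is a homotopy equivalence whenever $A\subseteq A'\subseteq\hat A$.

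Fix a component $C$ of $\Sigma_P$, and number the components of each $K[A_i]$ from left to right. Their number, and the pattern of inclusions from one level to the next, are the same for all states of $C$. For states $A,B$ of $C$, with intervals $[l_p,r_p]$ and $[l'_p,r'_p]$ at level $i$, define
\[
(A\wedge B)_i=\bigcup_p\,[\min(l_p,l'_p),\ \min(r_p,r'_p)].
\]
Each new interval lies in one of the two old ones, so it is connected. There is no edge from it to the next new interval. Indeed, if that interval starts at $l_{p+1}$, say, such an edge would force $r_p$ to be adjacent to $l_{p+1}$. Taking minima also preserves inclusions of intervals. Hence $A\wedge B$ is a state, and $A\wedge B\preceq A'\wedge B'$ whenever $A\preceq A'$ and $B\preceq B'$. We obtain a map $\mu\colon C\times C\to\Sigma_P$ that is simplicial for the standard triangulation of the product.

The point $\hat z=\mu(z,z)$ has as sublevel sets the $\hat A$, where $A$ runs through the sublevel sets of $z$. By the first paragraph, the segment from $z$ to $\hat z$ lies in $\Sigma_P$. So $\mu$ takes values in $C$, and its restriction to the diagonal is homotopic to the identity.

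Let $O\in C$ be the meet of all states of $C$. Then $\mu$ is constant on $\{O\}\times C$ and on $C\times\{O\}$. For $\gamma\in\pi_j(C,O)$ we get $\mu_*(\gamma,\gamma)=\mu_*(\gamma,1)\,\mu_*(1,\gamma)=1$, and so $\gamma=1$. Thus $C$ is contractible.
\end{proof}

The last step is a variant of Eckmann's argument for spaces with means \cite{Eckmann}.

\begin{proposition}
If $K$ has the contractibility property, then it is the clique complex of an interval graph.
\end{proposition}

\begin{proof}
A graph is an interval graph if and only if it has no asteroidal triple and no induced cycle of length at least four \cite{LB}. Lemma~\ref{lem:triple} excludes asteroidal triples. So if the conclusion fails, some $K[S]$ is a cycle or the boundary of a simplex, and hence a sphere of dimension $j\ge1$.

Let $C$ be the component containing the state $(S,V)$, where $k=2$. For a different diagram, with $k=3$, the states $(\tau,S,V)$ with $\tau$ a simplex of $K[S]$ span a copy of the barycentric subdivision of $K[S]$. Let $C'$ be the component containing it. Forgetting the first term defines a simplicial map $\rho\colon C'\to C$. We show that if $C$ is contractible then $H_j(C')\neq0$.

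Let $E\subseteq C\times K$ be the union of the products $\sigma\times K[A^0_1]$ over the simplices $\sigma=(A^0,\dots,A^m)$ of $C$. Filter $E$ by the skeleta of $C$. The resulting spectral sequence has $E^2_{pq}=H_p(C;\mathcal H_q)$, where $\mathcal H_q$ is the local system $A\mapsto H_q(K[A_1])$. As $C$ is contractible, $H_j(K[S])\to H_j(E)$ is an isomorphism.

To a simplex $\sigma'=(A^0,\dots,A^m)$ of $C'$ assign the acyclic complex $\rho(\sigma')\times K[A^m_1]$. It lies in $E$ because $A^m_1\subseteq A^0_2$, and it shrinks on passing to faces of $\sigma'$. The acyclic carrier theorem gives an augmentation-preserving chain map from $C'$ to $E$ carried by this assignment. On the barycentric subdivision of $K[S]$, the assignment is the standard carrier into $K[S]$. So the fundamental class of the sphere has nonzero image in $H_j(E)$, and is therefore nonzero in $H_j(C')$.
\end{proof}

\section{Realization of homotopy types}\label{sec:universal}

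We prove Theorem~\ref{thm:universal} by encoding $X$ as the solution space of a planar system of constraints. Planar constraint systems are used to study reachability in \cite{HD}, and the topological universality of Boolean solution spaces is studied in \cite{SW}. Here each step has to preserve the homotopy type.

\subsection{Wirings}

\begin{definition}
A \emph{wiring} $\Gamma$ is a finite set $U$, partitioned into \emph{blocks}, together with a set of \emph{wires}. A wire is a pair of elements in different blocks. Let $\cS(\Gamma)$ be the poset of subsets of $U$ that meet every block and contain no wire. Let $L(\Gamma)$ be the complex consisting of a simplex on each block and an edge for each wire.
\end{definition}

Reading off sublevel sets identifies the geometric realization of $\cS(\Gamma)$ with
\[
Y(\Gamma)=\{y\in[0,1]^U:\ \min y=0\text{ on each block},\ \max y=1\text{ on each wire}\}.
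\]
We use Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}. It says that a map $f$ of finite posets is a homotopy equivalence if all the sets $f^{-1}(\ge A)$ are contractible, or if all the sets $f^{-1}(\le A)$ are contractible.

\begin{lemma}\label{lem:ops}
The following operations preserve the homotopy type of $Y(\Gamma)$.
\begin{enumerate}
\item[(i)] \emph{Buffering.} Replace wires $qa_1,\dots,qa_r$ by a new block $\{w,w'\}$ and wires $qw,\ w'a_1,\dots,w'a_r$.
\item[(ii)] \emph{Uncrossing.} Replace wires $aa'$ and $bb'$ by a new block with four elements, wired respectively to $a$ and $b$, to $b$ and $a'$, to $a'$ and $b'$, and to $b'$ and $a$.
\item[(iii)] \emph{Splitting.} Replace a block $Q'\sqcup Q''$ by blocks $Q'\cup\{u\}$ and $Q''\cup\{u'\}$, with a new wire $uu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $f$ be the map that forgets the new elements.

In (i) and (ii), for a set $A$ of old elements, let $W(A)$ be the set of new elements not wired to any element of $A$. Then $W(A)\ne\emptyset$ if and only if $A$ contains none of the replaced wires. So the new poset consists of the pairs $(A,T)$ with $A\in\cS(\Gamma)$ and $\emptyset\ne T\subseteq W(A)$. Since $W(A)$ decreases as $A$ increases, $(A',T)\mapsto(A,T)$ is a deformation retraction of $f^{-1}(\ge A)$ onto $f^{-1}(A)$. The latter has a largest element.

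In (iii), $f$ takes values in $\cS(\Gamma)$, because a set missing both $Q'$ and $Q''$ would contain $uu'$. The map $B\mapsto B\cup A$ is a deformation retraction of $f^{-1}(\le A)$ onto $f^{-1}(A)$. The latter has a smallest element: it is $A$ if $A$ meets both $Q'$ and $Q''$, and otherwise it is $A\cup\{u\}$ or $A\cup\{u'\}$.
\end{proof}

\begin{lemma}\label{lem:planar}
There is a wiring $\Gamma$ with $Y(\Gamma)\simeq X$ such that all blocks have at most three elements and $L(\Gamma)$ embeds linearly in the plane.
\end{lemma}

\begin{proof}
Begin with two blocks, the set of vertices of $X$ and the set of simplices of $X$. Wire a vertex to each simplex that does not contain it. An element of the poset is a simplex $\sigma$ together with a nonempty set of simplices containing $\sigma$. As in the preceding proof, projection to $\sigma$ is a homotopy equivalence onto the face poset of $X$.

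Draw the blocks as the vertex sets of disjoint convex polygons. Draw the wires as polygonal arcs outside the polygons, in general position. Buffering a single wire turns a short piece of it into a block. We may therefore arrange that each wire has at most one crossing, and that crossing wires have no common end.

Remove each crossing by operation (ii). The new block is a small quadrilateral with one vertex in each quadrant of the crossing, and its wires run alongside the four old half-wires.

Next, if a polygon has more than three vertices, apply (iii) with $Q'$ a pair of consecutive vertices, drawing $u$ and $u'$ inside the polygon. This replaces it by a triangle and a smaller polygon. Repeat until all blocks have at most three elements. Finally, cut each corner of a wire by a short block, using (i), so that all wires are straight.
\end{proof}

\subsection{The disk}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(a)]
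Let $\Gamma$ be as in Lemma~\ref{lem:planar}. Extend $L=L(\Gamma)$ to a triangulation of a large triangle. Make $L$ a full subcomplex by stellar subdivision of the simplices outside $L$ whose vertices all lie in $U$.

For each vertex $w\notin U$ of this triangulation, do the following. Choose a triangle containing $w$. Two stellar subdivisions of triangles produce a triangle $ww_1w_2$ with $w_1$ and $w_2$ new. Subdivide it at a new vertex $w_3$, and then subdivide each of the three resulting triangles at a new vertex, called a \emph{guard}. Each of $w,w_1,w_2,w_3$ is now adjacent to at least two guards.

Let $K$ be the final disk and $Z$ the set of guards. The subcomplex $L$ is still full, no guard has a neighbor in $U\cup Z$, and every vertex outside $U\cup Z$ is adjacent to at least two guards.

For $A\in\cS(\Gamma)$, the complex $K[A\cup Z]$ is a disjoint union of simplices, one for each block and one for each guard. So the sets $A\cup Z$ are the first terms of states, with $k=2$, for a single diagram $P$ of the required form. By Lemma~\ref{lem:simplicial} they span a copy of $Y(\Gamma)$ in $\Sigma_P$.

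Suppose that $B$ is comparable with $A\cup Z$, and that the inclusion is a bijection on components. If $B\subseteq A\cup Z$, then $B$ contains $Z$ and meets every block. If $B\supseteq A\cup Z$, then $B$ contains no wire and no vertex outside $U\cup Z$, since either would join two components. In both cases $B=A'\cup Z$ with $A'\in\cS(\Gamma)$. So the copy of $Y(\Gamma)$ is a whole component of $\Sigma_P$.
\end{proof}

\begin{remark}
The last paragraph used only $\pi_0$, and Lemma~\ref{lem:simplicial} holds equally for homology in degree zero alone. So if the degree-one diagram is discarded, every finite connected homotopy type already occurs on a planar graph, the $1$-skeleton of $K$. Theorem~\ref{thm:main}(a) therefore needs the full diagram.

The construction is also effective. Since triviality of a finitely presented group is undecidable \cite{Rabin}, no algorithm decides whether a given component of a preimage on a triangulated disk is simply connected. On a graph, Theorem~\ref{thm:main}(a) reduces this question to linear algebra.
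\end{remark}

\subsection{Distinct coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(b)]
Start with the wiring of Lemma~\ref{lem:planar}. In each of its blocks in turn, choose an element $q$ and buffer all wires currently at $q$. This creates a block $\{w,w'\}$ and a wire $qw$. Then add two one-element blocks $\{h\}$ and $\{h'\}$, and enlarge each block $\{w,w'\}$ by an element $p$ wired to $h$. The elements $p$ belong to no member of the poset, so the new wiring $\Gamma$ still has $Y(\Gamma)\simeq X$.

Call the wires $qw$ and $ph$ \emph{special}. They form a tree on the set of all blocks other than $\{h'\}$. All wires at $h$ are special, and every other end of a special wire lies on no further wire. Let $Q_1,\dots,Q_n$ be the blocks, let $e_1,\dots,e_{n-2}$ be the special wires, and put $k=2n-1$.

Let $L_0$ be the graph obtained from $L=L(\Gamma)$ by deleting each triangle together with one of its edges. Let $K$ be the union of $L$ and the cone on $L_0$ with a new apex $o$. This $2$-complex collapses onto the cone, so it is collapsible. Define $C\subset[1,k]^V$ by the conditions
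\[
z_o=k,\qquad \min_{Q_j}z=j,\qquad \max_{e_t}z=n+t,\qquad \max_e z=k\ \text{ for every other wire }e .
\]
Put $b_v=j$ for $v\in Q_j$. Put $d_v=n+t$ if $v\neq h$ is an end of $e_t$, and $d_v=k$ otherwise. Then $z_v=b_v+(d_v-b_v)y_v$ defines a homeomorphism $Y(\Gamma)\cong C$.

For any $z$ and any $r<z_o$, contracting the blocks gives a homotopy equivalence, natural in $r$, from $K(z,r)$ to a multigraph. Its vertices are the blocks with $\min z\le r$, and its edges are the wires with $\max z\le r$. Hence all points of $C$ have the same diagram $P$. It lies in degree zero, with one birth at each of $1,\dots,n$ and one death at each of $n+1,\dots,k$.

It remains to show that the compact connected set $C$ is open in $\Sigma_P$. Let $z\in\Sigma_P$ be within $1/3$ of $C$ in the sup norm. By the multigraph description, $\min_{Q_j}z$ is a birth time and $\max_{e_t}z$ is a death time. Also $z_o$ is a death time, since $h'$ is isolated until $o$ appears. These numbers are therefore integers, and they have the values prescribed for $C$. A nonspecial wire appears after all the special ones, so if it appeared before time $k$ it would create a class of degree one. Thus $z\in C$.
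\end{proof}

\section{Filtrations by arbitrary subcomplexes}\label{sec:filters}

The papers \cite{LT,LH,PGPR} also consider \emph{filters}: real functions on the set of all simplices of $K$ that are monotone under inclusion. In this setting we can classify the complexes with contractible components in every dimension. The case of a path was observed experimentally in \cite[Section 5.1]{LH}.

\begin{theorem}\label{thm:filters}
For the persistence map on the space of all filters:
\begin{enumerate}
\item[(a)] the conclusions of Theorem~\ref{thm:main}(a) hold for every finite graph;
\item[(b)] a finite simplicial complex has the contractibility property if and only if it is a disjoint union of paths, possibly of length zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The truncation to $[1,k]$ and Lemma~\ref{lem:simplicial} apply unchanged, with the $A_i$ now arbitrary subcomplexes.

(a) If $A\preceq B$, then $B_i/A_i$ is again a rooted tree. Pair each of its nonroot vertices with the edge to its parent. The intermediate states correspond to closed sets of such pairs, so the proof of Proposition~\ref{prop:retract} retracts $\Sigma_P$ onto the union $X_P$ of the cubes spanned by flat pairs of states. These cubes now lie diagonally in the grid. The common vertices of two cubes are closed under levelwise union and intersection, so the cubes meet in a common face.

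A move now has a label $(v,u,i)$, and inserts or removes the vertex $v$ together with the edge $vu$. It is available as an insertion if $u\in A_i$, $v\notin A_i$ and $vu\in A_{i+1}$. It is available as a removal if $vu$ is the only edge of $A_i$ at $v$ and $v\notin A_{i-1}$. Distinct labels $(v,u,i)$ and $(v',u',i')$ conflict if $v=v'$, or if $i=i'$ and either $v=u'$ or $v'=u$. The labels of a cube do not conflict, by flatness.

Conversely, suppose that two such labels are available and do not conflict. The second move could affect the availability of the first only through an edge at $v$, so we may assume $u'=v$ and $i'\ne i$. Then $v\in A_{i'}$, which forces $i'>i$. The only relevant possibility is that $i'=i+1$ and the edge is $vu$, so that $v'=u$. But $u\in A_i$ cannot move at level $i+1$. Hence Lemma~\ref{lem:cube} holds, and the rest of the proof of Theorem~\ref{thm:main}(a) goes through.

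(b) A token can now slide along any edge to an unoccupied vertex. If the $1$-skeleton has a cycle or a vertex of degree at least three, two tokens can be exchanged. This loop is essential, as in Lemma~\ref{lem:triple}.

Otherwise $K$ is a disjoint union of paths. Number the vertices consecutively along each path. Call a move \emph{leftward} if it is an insertion with $u=v+1$ or a removal with $u=v-1$. Each edge of $X_P$ is leftward in exactly one direction. A leftward move lowers by one the \emph{height} of a state, defined as the sum of the first and last vertices of all components of all the $A_i$.

Two leftward moves available at the same state do not conflict. If $v=v'$, one would insert $v$ at some level $i$ using the edge $\{v,v+1\}\in A_{i+1}$, while the other would require $\{v-1,v\}$ to be the only edge of $A_{i+1}$ at $v$. If $i=i'$ and $v=u'$, then $v\in A_i$ is being removed, and $\{v-1,v\}$ is its only edge in $A_i$. This rules out both inserting $v-1$ and removing $v+1$ along an edge to $v$.

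Thus the cubes with a given highest vertex are faces of a single cube. Deleting the vertices that admit a leftward move, in order of decreasing height, collapses $X_P$ onto a finite set.
\end{proof}

\section{Conclusion and Future Work}

The question raised in \cite{CMW} has a different answer on each side of dimension one. On a graph, the homotopy type of a component of $\data_P$ is determined by its fundamental group and is modelled by an explicit cube complex, and we know exactly which graphs have only contractible components. From dimension two on, all finite connected homotopy types occur, even on a disk. An extension of the fixed point results of \cite{CMW} to two-dimensional data therefore cannot rely on contractibility of the domain alone.

Two questions remain open. First, Theorem~\ref{thm:interval} is not a complete classification in dimensions above one. It leaves undecided the clique complexes of interval graphs that contain a triangle and are not unit interval graphs. By Theorem~\ref{thm:main}(b), neither of its two implications can be reversed. Second, we do not know whether the two parts of Theorem~\ref{thm:universal} can be combined, so that $K$ is a disk and the coordinates of $P$ are distinct.

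\end{document}
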